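\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\prim}{\mathrm{prim}}

\title{$D$-equivalence and intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hodge numbers of a smooth complex projective variety are expected to
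depend only on its derived category.
We shall prove that the corresponding statement for the intersection
cohomology of normal projective varieties is false in every dimension
$n \ge 3$.
For $n \ge 4$ it fails even for Calabi-Yau varieties with locally factorial
terminal singularities which are related by one flop.
Both bounds on the dimension are sharp.
The primitive cohomology of any smooth hypersurface in $\bP^{n-1}$ occurs,
up to a Tate twist, as the difference between the intersection cohomology
groups of two derived equivalent $n$-folds.
\end{abstract}

\section{Introduction}

We work over $\bC$, and varieties are irreducible.
The bounded derived category of coherent sheaves on a projective variety $X$,
possibly singular, is written $D(X)$.
Two projective varieties are {\it $D$-equivalent} if there is a $\bC$-linear
exact equivalence between these categories.
The following is a central problem on such varieties:

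\begin{Conj}\label{Hodge}
$D$-equivalent smooth projective varieties have the same Hodge numbers.
\end{Conj}

It is known in dimension at most $4$; see \cite{PS}, \cite{A} and the
references in \cite{Kon}.
There are two standard ways to extend the Hodge numbers to singular
varieties.

\begin{Defn}
Let $X$ be a projective variety.
The {\it mixed Hodge numbers} of $X$ are those of the mixed Hodge structures
$H^k(X,\bQ)$.
The {\it intersection Hodge numbers} $Ih^{p,q}(X)$ are those of the pure
Hodge structures on the intersection cohomology groups
$IH^k(X) = IH^k(X,\bQ)$.
\end{Defn}

Konovalov studied the extension of Conjecture~\ref{Hodge} to the mixed Hodge
numbers, and confirmed it in the following cases among others:

\begin{Thm}\cite[Theorem~1.1]{Kon}\label{Kon}
Let $X$ and $Y$ be $D$-equivalent projective varieties.
Assume one of the following:

(1) $X$ and $Y$ are normal surfaces.

(2) $X$ and $Y$ are $3$-folds with rational singularities, and
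$h^1(\cO_X) = h^1(\cO_Y)$.

Then $X$ and $Y$ have the same mixed Hodge numbers.
\end{Thm}

The second extension is the one which retains the Poincar\'e duality and the
hard Lefschetz theorem.
We shall consider the corresponding problem:

\begin{Ques}\label{IH}
Do $D$-equivalent normal projective varieties have the same intersection
Hodge numbers?
\end{Ques}

The answer is affirmative in the two cases of Theorem~\ref{Kon}
(Corollary~\ref{low}).
We shall prove that it is negative in general, and that the defect can be
prescribed:

\begin{Thm}\label{main}($=$ Theorems~\ref{equiv} and \ref{compare})
Let $n \ge 3$, and let $C \subset \bP^{n-1}$ be a smooth hypersurface of
degree at least $2$.
Then there exist normal projective varieties $X$ and $Y$ of dimension $n$
with only hypersurface singularities such that the following hold:

(1) $X$ and $Y$ are $D$-equivalent, and their categories of perfect complexes
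are also equivalent.

(2) $H^k(X,\bQ) \cong H^k(Y,\bQ)$ as mixed Hodge structures for all $k$.

(3) There are isomorphisms of Hodge structures $IH^k(X) \cong IH^k(Y)$ for
$k \ne n$, and
\[
IH^n(X) \cong IH^n(Y) \oplus H^{n-2}_{\prim}(C,\bQ)(-1).
\]
\end{Thm}

Thus the derived category does not even determine the total dimension of the
intersection cohomology.
Nor does it determine the sums $\sum_{p-q=k} Ih^{p,q}$, although the same sums
for a smooth variety are the dimensions of the Hochschild homology groups,
and their Du Bois analogues are derived invariants by \cite{Kon}.

One might hope for a better behavior for the singularities of the minimal
model theory.
We say that a normal Gorenstein projective $n$-fold $X$ is {\it Calabi-Yau}
if $K_X \sim 0$ and $H^i(\cO_X) = 0$ for $0 < i < n$.

\begin{Thm}\label{CY}($=$ Theorem~\ref{CY'})
For every $n \ge 4$, there exist $D$-equivalent Calabi-Yau $n$-folds $X$ and
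$Y$ with locally factorial terminal singularities, related by a flop, such
that $\dim IH^n(X) > \dim IH^n(Y)$.
\end{Thm}

This should be compared with two results in birational geometry.
Birational smooth Calabi-Yau varieties have the same Betti numbers
(\cite{Ba}, \cite{W}), and flops of terminal $3$-folds preserve the
intersection cohomology (\cite{Kol}).
It is known that flops involving non-Gorenstein quotient singularities can
change the Betti numbers in higher dimensions; an example is the toric flop
with weights $(1,1,1,-1,-2)$.
But then the ordinary cohomology changes too.
Our flops preserve both the ordinary cohomology and the derived category.

The singularities are essential in our examples.
We do not settle Conjecture~\ref{Hodge}, nor its version for the mixed Hodge
numbers.

The varieties $X$ and $Y$ are corresponding hypersurfaces on the two sides of
a standard flop.
The method of restricting the equivalence of a flop to a hypersurface is due
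to Chen \cite{C}, and Kawamata \cite[\S 5]{Ka} applied it to the standard
flop of Bondal and Orlov \cite{BO}.
We carry it out with the tilting bundles of Van den Bergh \cite{VB}.
The new point is the choice of the hypersurface.
Along one of the flopping curves, $X$ has ordinary multiple points whose
tangent cones are transversally the cone over $C$.
After the flop, the leading term of the equation misses one of the
transversal variables, and the link becomes a rational homology sphere.

We prove a lemma on the contraction of a curve in \S 2, and construct the
varieties in \S 3.
Their derived categories are compared in \S 4 and their cohomology groups in
\S 5.
The low dimensional cases are treated in \S 6.


\section{Contraction of a curve}

For a variety $X$ of dimension $n \ge 1$, let $I_X$ be the intersection
complex with rational coefficients, shifted so that it is the constant sheaf
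in degree $0$ on the smooth locus.
Thus $IH^k(X) = H^k(X,I_X)$.
We need the following facts (\cite{GM}, \cite{BBD}, \cite{S1}, \cite{S2}).

(a) We have $\dim \mathrm{Supp}\,\cH^k(I_X) < n-k$ for $k > 0$.
In particular, $\cH^k(I_X) = 0$ for $k \ge n$.

(b) Assume that $n \ge 2$ and that $X$ is smooth outside a curve $E$, and let
$j: X \setminus E \to X$ be the inclusion.
Then $I_X \cong \tau_{\le n-2}Rj_*\bQ$ outside a finite subset of $E$.
The stalk of $R^kj_*\bQ$ at a general point of $E$ is the $k$-th cohomology
of the link of a transversal slice of $X$ at that point.

(c) $I_X[n]$ underlies a pure Hodge module of weight $n$, and (b) holds for
mixed Hodge modules.
For a locally closed subset $S \subset X$, the group $H^k_c(S,I_X)$ has a
functorial mixed Hodge structure of weights at most $k$.

(d) (The decomposition theorem.)
For a projective birational morphism $f: X \to Z$, there is a decomposition
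$Rf_*I_X \cong I_Z \oplus B$ of complexes of Hodge modules, and the
constructible complex $B[n]$ is self-dual.
We have $B = 0$ if $f$ is a {\it small resolution}, i.e., if $X$ is smooth
and the locus in $Z$ where the fibers have dimension at least $i$ has
codimension greater than $2i$ for all $i > 0$.

\begin{Lem}\label{contract}
Let $f: X \to Z$ be a birational morphism of projective varieties of
dimension $n \ge 3$, and $o \in Z$ a point such that $E = f^{-1}(o)$ is a
smooth irreducible curve.
Assume the following:

(1) $X \setminus E \to Z \setminus \{o\}$ is a small resolution.

(2) On a dense open subset of $E$, the sheaf $\cH^{n-2}(I_X)$ is a constant
variation of Hodge structures whose fiber $H$ is pure of weight $n-2$.
The case $H = 0$ is allowed.

Then $IH^k(X) \cong IH^k(Z)$ for $k \ne n$, and
$IH^n(X) \cong IH^n(Z) \oplus H(-1)$.
\end{Lem}

\begin{proof}
By (1), the complex $B$ of (d) is supported at $o$.
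Let $B^k$ be its cohomology groups.
Then
\[
IH^k(X) \cong IH^k(Z) \oplus B^k, \quad \dim B^k = \dim B^{2n-k}.
\]
We take the stalk at $o$ of the decomposition.
By (a) for $Z$, we obtain $B^k \cong H^k(E,I_X)$ for $k \ge n$.

By (a) for $X$, we can choose a dense open subset $U \subset E$ as in (2) on
which $\cH^k(I_X) = 0$ for $k \ge n-1$.
Since $U$ is a connected smooth curve, we have $H^k_c(U,I_X) = 0$ for $k > n$,
and
\[
H^n_c(U,I_X) \cong H^2_c(U,\cH^{n-2}(I_X)) \cong H(-1).
\]
For the finite set $\Sigma = E \setminus U$, we have $H^k(\Sigma,I_X) = 0$
for $k \ge n$.
Hence the long exact sequence for $E = U \cup \Sigma$ gives $B^k = 0$ for
$k > n$, and an exact sequence of mixed Hodge structures
\[
H^{n-1}(\Sigma,I_X) \to H(-1) \to B^n \to 0.
\]
The first term has weights at most $n-1$ by (c), and the second is pure of
weight $n$.
So the first arrow vanishes, and $B^n \cong H(-1)$.
By the duality, we have also $B^k = 0$ for $k < n$.
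\end{proof}


\section{Hypersurfaces in a standard flop}

We fix $n \ge 3$.
Let $P = \bP^{n+2}$ have homogeneous coordinates
$z_{00}, z_{01}, z_{10}, z_{11}$, $t_0, \dots, t_{n-2}$.
We consider the quadric
\[
Q = \{z_{00}z_{11} = z_{01}z_{10}\} \subset P
\]
of dimension $n+1$.
Its singular locus is the linear space $\Lambda \cong \bP^{n-2}$ where all
the $z_{ij}$ vanish.
Let $o \in \Lambda$ be the point where $t_0$ is the only non-zero coordinate.

Let $(\lambda,\mu) \in (\bC^*)^2$ act on the variables $x = (x_0,x_1)$,
$y = (y_0,y_1)$ and $t = (t_0,\dots,t_{n-2})$ by
$(x,y,t) \mapsto (\lambda x, \mu y, \lambda\mu t)$.
We set
\[
V_+ = \{x \ne 0, (y,t) \ne 0\}/(\bC^*)^2, \quad
V_- = \{y \ne 0, (x,t) \ne 0\}/(\bC^*)^2.
\]
They are $\bP^n$-bundles over the projective lines with coordinates $x$ and
$y$, respectively.
The formula $z_{ij} = x_iy_j$ defines morphisms $\pi_{\pm}: V_{\pm} \to Q$
which are isomorphisms over $Q \setminus \Lambda$, and
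$\pi_{\pm}^{-1}(\Lambda) \cong \bP^1 \times \Lambda$.
Since $\Lambda$ has codimension $3$ in $Q$, they are small resolutions.
The scheme theoretic fibers $E_{\pm} = \pi_{\pm}^{-1}(o)$ are smooth rational
curves.

We write $\cO(1)$ for any pull-back of $\cO_P(1)$.
We have $\omega_{V_{\pm}} \cong \cO(-n-1)$.
Let $L$ be the line bundle on $V_{\pm}$ of which $x_0$ and $x_1$ are sections.
Then $y_0$ and $y_1$ are sections of $L^{-1}(1)$.
The bundle $L$ is $\pi_+$-ample, while $L^{-1}$ is $\pi_-$-ample.

Let $C = \{\phi(w_1,\dots,w_n) = 0\} \subset \bP^{n-1}$ be a smooth
hypersurface of degree $e \ge 2$.
We choose the coordinates so that the hyperplane section $C \cap \{w_2 = 0\}$
is smooth.

\begin{Defn}\label{XY}
Let $d > e$ be an integer.
Let $\mathfrak{d}$ be the linear system on $P$ spanned by
$t_0^{d-e}\phi(z_{00},z_{01},t_1,\dots,t_{n-2})$ and all the forms $G$ of
degree $d$ which vanish to order at least $e+1$ at $o$.
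We take a general member
\[
F = t_0^{d-e}\phi(z_{00},z_{01},t_1,\dots,t_{n-2}) + G
\]
of $\mathfrak{d}$, and define
\[
Z = Q \cap \{F = 0\}, \quad X = \pi_+^{-1}(Z), \quad Y = \pi_-^{-1}(Z).
\]
The induced morphisms are denoted by $f: X \to Z$ and $g: Y \to Z$.
\end{Defn}

\begin{Prop}\label{basic}
(1) $X$, $Y$ and $Z$ are normal varieties of dimension $n$, and
$X \setminus E_+$ and $Y \setminus E_-$ are smooth.

(2) $f$ and $g$ are isomorphisms in codimension $1$, and are small
resolutions over $Z \setminus \{o\}$.

(3) The dualizing sheaves of $X$, $Y$ and $Z$ are isomorphic to $\cO(d-n-1)$,
and $H^i(\cO_X) = H^i(\cO_Y) = 0$ for $0 < i < n$.
\end{Prop}

\begin{proof}
The system $\mathfrak{d}$ contains all the forms of degree $d$ which do not
involve $t_0$, so its only base point is $o$.
By Bertini's theorem, $X \setminus E_+$ and $Y \setminus E_-$ are smooth.
The hypersurfaces $X$ and $Y$ are therefore regular in codimension $1$,
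hence normal.

Since $\cO(1)$ is nef and big on $V_{\pm}$, the Kawamata-Viehweg vanishing
theorem gives $H^i(V_{\pm},\cO(-d)) = 0$ for $i \le n$.
Hence $H^i(\cO_X) \cong H^i(\cO_{V_+})$ for $i < n$, and similarly for $Y$.
This proves the vanishing in (3), and that $X$ and $Y$ are connected.

As $\Lambda \not\subset Z$, the set $\Lambda \cap Z$ has codimension $3$ in
$Z$.
The complete intersection $Z$ is smooth outside this set, hence is normal.
The non-trivial fibers of $f$ and $g$ are the curves over $\Lambda \cap Z$,
and we obtain (2).
The dualizing sheaves are given by the adjunction formula.
\end{proof}

\begin{Prop}\label{terminal}
If $e \le n-2$, then $X$ and $Y$ have only terminal singularities.
\end{Prop}

\begin{proof}
We write the proof for $X$; it is the same for $Y$.
Let $\mathcal{I}$ be the ideal sheaf of $E_+$ in $V_+$.
The base ideal of $\pi_+^*\mathfrak{d}$ is trivial outside $E_+$, and near
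$E_+$ it is
\[
\mathfrak{a} = (\phi(x_0y_0,x_0y_1,t_1,\dots,t_{n-2})) + \mathcal{I}^{e+1}.
\]
Its order along $E_+$ is equal to $e$.

Let $V' \to V_+$ be the blowing-up of $E_+$, whose codimension is $n$.
Let $\nu: V'' \to V_+$ be a log resolution of $\mathfrak{a}$ which factors
through $V'$ and is an isomorphism outside $E_+$.
For a $\nu$-exceptional prime divisor $D$, we put
\[
a_D = \mathrm{ord}_D\,\mathfrak{a}, \quad
b_D = \mathrm{ord}_D\,\mathcal{I}, \quad
k_D = \mathrm{ord}_D\,K_{V''/V_+}, \quad
k'_D = \mathrm{ord}_D\,K_{V''/V'}.
\]
Then $k_D = k'_D + (n-1)b_D$ and $a_D \le (e+1)b_D \le (n-1)b_D$.
If $D$ is exceptional over $V'$, then $k_D - a_D \ge k'_D \ge 1$.
Otherwise $D$ comes from the exceptional divisor of $V' \to V_+$, and
$k_D - a_D = n-1-e \ge 1$.

The divisor $X'' = \nu^*X - \sum a_DD$ is a general member of a free linear
system, so it is a resolution of $X$.
By the adjunction,
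\[
K_{X''} = \nu^*K_X + \sum_D (k_D - a_D)D\vert_{X''}.
\]
Every exceptional divisor of $X'' \to X$ is a component of some
$D\vert_{X''}$, hence has a positive discrepancy.
\end{proof}

We shall use the following form of the Lefschetz theorem.

\begin{Thm}\cite{RS}\label{RS}
Let $W$ be a normal projective variety of dimension at least $4$, and $W'$ a
general member of an ample and free linear system on $W$.
Then the restriction of the divisor class groups
$\mathrm{Cl}(W) \to \mathrm{Cl}(W')$ is bijective.
\end{Thm}

\begin{Prop}\label{factorial}
If $n \ge 4$, then the groups $\mathrm{Cl}(X)$ and $\mathrm{Cl}(Y)$ are
generated by $L$ and $\cO(1)$.
In particular, $X$ and $Y$ are locally factorial, and $g^{-1} \circ f$ is a
flop.
\end{Prop}

\begin{proof}
Let $Q' = Q \cap \{t_0 = 0\}$.
It is a quadric of rank $4$ and of dimension $n$.
Its class group is generated by the two linear spaces $\{x_0 = 0\}$ and
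$\{y_0 = 0\}$, hence by the classes of $L$ and $\cO(1)$, which are line
bundles outside $\Lambda$.

Let $\ell$ be a linear form not involving $t_0$, and
$Z_{\ell} = Z \cap \{t_0 = \ell\}$.
The projection from $o$ identifies $Q \cap \{t_0 = \ell\}$ with $Q'$,
compatibly with $L$ and $\cO(1)$, and identifies $Z_{\ell}$ with the divisor
of the form $F\vert_{t_0 = \ell}$.
Every form of degree $d$ on $Q'$ arises in this way from a member of
$\mathfrak{d}$.
Thus $Z_{\ell}$ is a general member of $\vert \cO_{Q'}(d) \vert$ if $F$ and
$\ell$ are general.
Applying Theorem~\ref{RS} to $Z$ and to $Q'$, we obtain
\[
\mathrm{Cl}(Z) \cong \mathrm{Cl}(Z_{\ell}) \cong \mathrm{Cl}(Q').
\]
Hence $L$ and $\cO(1)$ generate $\mathrm{Cl}(Z)$, which is equal to
$\mathrm{Cl}(X)$ and to $\mathrm{Cl}(Y)$ by Proposition~\ref{basic}~(2).
It follows that the crepant morphisms $f$ and $g$ have relative Picard number
$1$.
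Since $L$ is $f$-ample and $L^{-1}$ is $g$-ample, they form a flop.
\end{proof}


\section{From the flop to $D$-equivalence}

We recall the tilting theorem in a form which allows singularities.

\begin{Thm}\cite[Theorem~7.6]{HV}\label{tilt}
Let $W$ be a scheme which is projective over an affine scheme of finite type.
Let $T$ be a vector bundle on $W$ which generates the derived category
$D_{qc}(W)$ of quasi-coherent sheaves, and such that
$\mathrm{Ext}^i(T,T) = 0$ for $i > 0$.
Then $R\mathrm{Hom}(T,-)$ is an equivalence from $D_{qc}(W)$ to the derived
category of right $\mathrm{End}(T)$-modules.
It identifies the bounded complexes with coherent cohomology with the bounded
complexes with finitely generated cohomology.
\end{Thm}

\begin{Thm}\label{equiv}
The varieties $X$ and $Y$ of Definition~\ref{XY} are $D$-equivalent.
Moreover, their categories of perfect complexes are equivalent.
\end{Thm}

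\begin{proof}
(cf. \cite{VB})
Let $T_{\pm} = \cO \oplus L$ on $V_{\pm}$.
We claim that
\begin{equation}\label{vanish}
R^i\pi_{\pm *}\mathcal{E}nd(T_{\pm}) = 0 \quad \text{for } i > 0.
\end{equation}
It is enough to check this over the affine open subsets $\{t_l \ne 0\}$,
because they cover $\Lambda$.
The inverse image of such a subset is the product of $\bA^{n-2}$ with the
total space of $\cO_{\bP^1}(-1)^2$, and $L$ is the pull-back of
$\cO_{\bP^1}(\pm 1)$ there.
So the cohomology of $L^k$ for $\vert k \vert \le 1$ is a direct sum of
groups $H^i(\bP^1,\cO(m))$ with $m \ge -1$, and the claim follows.

The bundles $T_+$ and $T_-$ coincide on the common open subset
$Q \setminus \Lambda$, whose complements in $V_{\pm}$ have codimension $2$.
Hence $\pi_{+*}\mathcal{E}nd(T_+)$ and $\pi_{-*}\mathcal{E}nd(T_-)$ are the
same coherent sheaf of algebras $\mathcal{A}$ on $Q$.

Let $T_X$ and $T_Y$ be the restrictions of $T_+$ and $T_-$ to $X$ and $Y$.
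We apply $R\pi_{+*}$ to the exact sequence
\[
0 \to \mathcal{E}nd(T_+)(-d) \xrightarrow{F} \mathcal{E}nd(T_+) \to
\mathcal{E}nd(T_X) \to 0,
\]
and do the same on $V_-$.
By (\ref{vanish}), we obtain
\[
Rf_*\mathcal{E}nd(T_X) \cong \mathcal{B} \cong Rg_*\mathcal{E}nd(T_Y)
\]
for the sheaf of algebras $\mathcal{B} = \mathcal{A}/F\mathcal{A}(-d)$ on $Z$.

Let $U \subset Z$ be an affine open subset on which $\cO(1)$ is trivial.
The sections $x_0,x_1$ give an exact sequence
$0 \to L^{-1} \to \cO^2 \to L \to 0$ on $f^{-1}(U)$.
Hence all the powers of $L$ lie in the thick subcategory generated by $T_X$.
Since $L$ is ample on $f^{-1}(U)$, the bundle $T_X$ generates
$D_{qc}(f^{-1}(U))$.
By using $y_0,y_1$ and $L^{-1}$ instead, we see that $T_Y$ generates
$D_{qc}(g^{-1}(U))$.
Thus Theorem~\ref{tilt} applies over $U$ on both sides.

Now we consider the functor
\[
Rf_*\mathcal{H}om(T_X,-): D_{qc}(X) \to D_{qc}(Z,\mathcal{B})
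\]
to the derived category of right $\mathcal{B}$-modules with quasi-coherent
cohomology, and its left adjoint
$f^{-1}(-) \otimes^L_{f^{-1}\mathcal{B}} T_X$.
Both commute with the restriction to open subsets of $Z$.
The unit and the counit are isomorphisms over every $U$ as above, hence they
are isomorphisms.
Since $Z$ is covered by finitely many such $U$, this equivalence identifies
the bounded complexes with coherent cohomology on the two sides.
The same holds for $Y$.
Therefore we have an equivalence $D_{qc}(X) \cong D_{qc}(Y)$ which induces
$D(X) \cong D(Y)$.
It preserves the compact objects, which are the perfect complexes.
\end{proof}


\section{Intersection cohomology under the flop}

We calculate the local systems which appear in Lemma~\ref{contract}.
The two sides behave differently because $\phi$ involves $x_0$, $y_0$ and
$y_1$, but not $x_1$.

\begin{Lem}\label{plus}
On a dense open subset of $E_+$, the sheaf $\cH^{n-2}(I_X)$ is the constant
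variation of Hodge structures with fiber $H^{n-2}_{\prim}(C,\bQ)$.
\end{Lem}

\begin{proof}
The chart $t_0 = x_0 = 1$ of $V_+$ is an affine space with coordinates
$\xi = x_1$ and $w = (y_0,y_1,t_1,\dots,t_{n-2})$.
The curve $E_+$ is given by $w = 0$, and $X$ by
\[
\phi(w) + G(\xi,w) = 0, \quad G \in (w)^{e+1}.
\]
We blow up $E_+$ in this chart of $X$.
The exceptional divisor is the product $C \times \bA^1$, and its normal
bundle is the pull-back of $\cO_C(-1)$.
Since it is a smooth Cartier divisor, the blowing-up is smooth.

Let $j$ be the inclusion of $X \setminus E_+$, and $h$ the hyperplane class
of $C$.
The Gysin sequence of the exceptional divisor, taken relatively over
$\bA^1$, is an exact sequence of variations of mixed Hodge structures
\[
\begin{split}
H^{n-4}(C)(-1) \xrightarrow{-h} H^{n-2}(C)
&\to (R^{n-2}j_*\bQ)\vert_{\bA^1} \\
&\to H^{n-3}(C)(-1) \xrightarrow{-h} H^{n-1}(C),
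\end{split}
\]
where the cohomology groups of $C$ stand for the constant variations.
Since $\dim C = n-2$, the last arrow is bijective by the hard Lefschetz
theorem.
Hence the middle term is the constant variation with fiber
$H^{n-2}(C)/hH^{n-4}(C) \cong H^{n-2}_{\prim}(C,\bQ)$.
We conclude by (b) of \S 2.
\end{proof}

\begin{Lem}\label{minus}
The sheaf $\cH^{n-2}(I_Y)$ vanishes on a dense open subset of $E_-$.
\end{Lem}

\begin{proof}
The chart $t_0 = y_0 = 1$ of $V_-$ is an affine space with coordinates
$\eta = y_1$ and $x_0,x_1,t_1,\dots,t_{n-2}$, and $E_-$ is the $\eta$-axis.
We have
\[
(z_{00},z_{01},z_{10},z_{11}) = (x_0,\eta x_0,x_1,\eta x_1).
\]
We fix a general value of $\eta$.
The transversal slice of $Y$ is the hypersurface in $\bC^n$ defined by
\begin{equation}\label{slice}
\phi_{\eta} + c(\eta)x_1^{e+1} + R, \quad
\phi_{\eta} = \phi(x_0,\eta x_0,t_1,\dots,t_{n-2}),
\end{equation}
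where $R$ is a linear combination of monomials of degree at least $e+1$ other
than $x_1^{e+1}$.
The form $\phi_{\eta}$ in $n-1$ variables has an isolated critical point,
because this is true for $\eta = 0$ by our choice of the coordinates $w_i$.
We have also $c(\eta) \ne 0$, because $c(0)$ is the coefficient of
$t_0^{d-e-1}z_{10}^{e+1}$ in the general form $G$.

We give the weight $1/(e+1)$ to $x_1$, and the weight $1/e$ to the other
variables.
Then $\phi_{\eta} + c(\eta)x_1^{e+1}$ is weighted homogeneous of weight $1$
with an isolated critical point, and all the monomials of $R$ have weights
greater than $1$.
Thus (\ref{slice}) is semi-quasihomogeneous, and its Milnor monodromy has the
same eigenvalues as that of its principal part (\cite{AGV}).
By the theorem of Sebastiani and Thom \cite{ST}, they are the products
$\alpha\beta$ of an eigenvalue $\alpha$ for $\phi_{\eta}$ and an eigenvalue
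$\beta$ for $x_1^{e+1}$.
We have
\[
\alpha^e = 1, \quad \beta^{e+1} = 1, \quad \beta \ne 1.
\]
Since $e$ and $e+1$ are coprime, $\alpha\beta \ne 1$.
By the Wang sequence (\cite[\S 8]{M}), the link of the slice is a rational
homology sphere of dimension $2n-3$.
As $0 < n-2 < 2n-3$, our assertion follows from (b) of \S 2.
\end{proof}

\begin{Thm}\label{compare}
Let $X$ and $Y$ be as in Definition~\ref{XY}.
Then the following hold:

(1) $H^k(X,\bQ) \cong H^k(Y,\bQ)$ as mixed Hodge structures for all $k$.

(2) There are isomorphisms of Hodge structures $IH^k(X) \cong IH^k(Y)$ for
$k \ne n$, and
\[
IH^n(X) \cong IH^n(Y) \oplus H^{n-2}_{\prim}(C,\bQ)(-1).
\]
\end{Thm}

\begin{proof}
(1) Since the $\pi_{\pm}$ are small resolutions, we have
$R\pi_{+*}\bQ \cong I_Q \cong R\pi_{-*}\bQ$ as complexes of Hodge modules.
By the proper base change theorem, both groups are isomorphic to
$H^k(Z,I_Q\vert_Z)$.

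(2) We can apply Lemma~\ref{contract} to $f$ and to $g$ by
Proposition~\ref{basic}~(2) and Lemmas~\ref{plus} and \ref{minus}.
For $g$ we have $H = 0$, so that $IH^k(Y) \cong IH^k(Z)$ for all $k$.
For $f$ we have $H = H^{n-2}_{\prim}(C,\bQ)$, and the formula follows.
\end{proof}

This completes the proof of Theorem~\ref{main}.
We note that
\begin{equation}\label{prim}
\dim H^{n-2}_{\prim}(C,\bQ) = \frac{(e-1)^n + (-1)^n(e-1)}{e},
\end{equation}
which is positive unless $e = 2$ and $n$ is odd.

\begin{Thm}\label{CY'}
Let $n \ge 4$, $e = n-2$ and $d = n+1$.
Then $X$ and $Y$ are $D$-equivalent Calabi-Yau $n$-folds with locally
factorial terminal singularities, they are related by a flop, and
$\dim IH^n(X) > \dim IH^n(Y)$.
\end{Thm}

\begin{proof}
We combine Propositions~\ref{basic}, \ref{terminal} and \ref{factorial} with
Theorems~\ref{equiv} and \ref{compare}.
The number (\ref{prim}) is positive, because $e = 2$ only if $n = 4$.
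\end{proof}

\begin{Expl}\label{small}
(1) Let $n = 4$, $e = 2$ and $d = 5$.
Then $Z \subset \bP^6$ is defined by
\[
z_{00}z_{11} - z_{01}z_{10}
= t_0^3(z_{00}^2 + z_{01}^2 + t_1^2 + t_2^2) + G = 0
\]
for a general quintic $G$ with a triple point at $o$, and $C$ is a quadric
surface.
We have $Ih^{2,2}(X) = Ih^{2,2}(Y) + 1$, and the other intersection Hodge
numbers agree.
In particular, the signatures of the intersection forms on $IH^4(X)$ and
$IH^4(Y)$ have different parities.
In contrast, the signature is a derived invariant of smooth projective
varieties, and more generally of projective rational homology manifolds
(see \cite{A}, \cite{Kon}).

(2) Let $n = 3$, $e = 3$ and $d = 4$.
Then $C$ is an arbitrary elliptic curve, $X$ and $Y$ are normal Gorenstein
$3$-folds with trivial canonical bundles, and
$IH^3(X) \cong IH^3(Y) \oplus H^1(C,\bQ)(-1)$.
Here $X$ has simple elliptic singularities transversally to $E_+$ at a
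general point.
\end{Expl}

\begin{Rem}
(1) The number (\ref{prim}) tends to infinity with $e$.
So the difference of the middle intersection Betti numbers of $D$-equivalent
normal varieties is unbounded in each fixed dimension $n \ge 3$.

(2) If $e \ge n$, then all the primitive Hodge numbers of $C$ are positive.
In this case, the sums $\sum_{p-q=k} Ih^{p,q}$ for $X$ and $Y$ are different
whenever $\vert k \vert \le n-2$ and $k \equiv n \bmod 2$.
\end{Rem}


\section{Surfaces and $3$-folds with rational singularities}

We shall show that the dimensions in Example~\ref{small} are the smallest
possible.
The following lemma is standard.

\begin{Lem}\label{isolated}
Let $X$ be a normal projective variety of dimension $n \ge 2$ which is a
rational homology manifold outside a finite set.
Then $IH^k(X) \cong \mathrm{Gr}^W_kH^k(X,\bQ)$ for $k \ge n$.
In particular, the mixed Hodge numbers of $X$ determine its intersection
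Hodge numbers.
\end{Lem}

\begin{proof}
Let $N$ be the cone of the natural morphism $\bQ_X \to I_X$.
It is supported on a finite set.
Since $X$ is normal, we have $\cH^0(I_X) = \bQ_X$.
Hence $H^k(X,N)$ is the sum of the stalks of $\cH^k(I_X)$ for $k > 0$.
It vanishes for $k \ge n$ by (a) of \S 2, and has weights at most $n-1$ for
$k = n-1$ by (c).
Thus $H^k(X,\bQ) \to IH^k(X)$ is bijective for $k > n$, and is surjective
with a kernel of weights at most $n-1$ for $k = n$.
Since $IH^k(X)$ is pure of weight $k$, we obtain the first assertion.
The second follows from the Poincar\'e duality.
\end{proof}

\begin{Cor}\label{low}
The answer to Question~\ref{IH} is affirmative in the cases (1) and (2) of
Theorem~\ref{Kon}.
In particular, it is affirmative for Calabi-Yau $3$-folds with terminal
singularities.
\end{Cor}

\begin{proof}
By Theorem~\ref{Kon}, it is sufficient to check the assumption of
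Lemma~\ref{isolated}.
A normal surface has only isolated singularities.
Let $X$ be a projective $3$-fold with rational singularities, and fix a
Whitney stratification.
A general hyperplane section meets each stratum of dimension $1$
transversally, and is a surface with rational singularities.
The exceptional divisor of a good resolution of a rational surface
singularity is a tree of rational curves, so its link is a rational homology
sphere.
Therefore $X$ is a rational homology manifold outside the strata of dimension
$0$.
The last assertion holds because terminal singularities are rational.
\end{proof}


\end{document}
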